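\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\va{\mathbf{a}}
\def\vb{\mathbf{b}}
\def\vu{\mathbf{u}}
\def\vy{\mathbf{y}}
\def\e{\mathbf{e}}
\def\Sel{\operatorname{Sel}}
\def\Sha{\operatorname{Sha}}
\def\wt{\operatorname{wt}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{\bf Selmer Ranks of Hyperelliptic Jacobians with Full Rational 2-Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For integer $g\ge 2$ and distinct integers $a_1,\dots,a_{2g+1}$, let $J$ be the Jacobian of the curve
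$$y^2=(x-a_1)\cdots(x-a_{2g+1}).$$
We show that every possible dimension of the $2$-Selmer group of $J$ occurs for a positive proportion of these curves. In particular, a positive proportion have a Jacobian of rank zero and no rational points apart from the Weierstrass points.
\end{abstract}

\section{Introduction}

Let $g\ge 2$ be an integer and let $n=2g+1$. For $\va\in\Z^n$ with distinct coordinates, let $J_\va$ be the Jacobian of the genus $g$ curve
\begin{equation}\label{eq:curve}
C_\va:\quad y^2=f(x)=(x-a_1)\cdots(x-a_n).
\end{equation}
We are interested in how often $J_\va(\Q)$ is finite. All points of order $2$ on $J_\va$ are rational, so its $2$-Selmer group $\Sel(\va)$ satisfies
\begin{equation}\label{eq:descent}
\dim\Sel(\va)=2g+\operatorname{rank}J_\va(\Q)+\dim\Sha(J_\va)[2],
\end{equation}
where $\Sha$ is the Tate-Shafarevich group and dimensions are taken over $\F_2$. The heuristics of Poonen and Rains~\cite{PR} suggest that each value $2g+r$ with $r\ge0$ is taken with positive density.

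Results of this kind are known for the quadratic twists of a fixed elliptic curve with full rational $2$-torsion and no rational cyclic $4$-isogeny, by work of Heath-Brown~\cite{HB3}, Swinnerton-Dyer~\cite{SD} and Kane~\cite{Kane}. Smith~\cite{Smith} treats the twists of a wide class of abelian varieties. Less is known when the curve varies in moduli. Bhargava and Shankar~\cite{BS} proved that a positive proportion of all elliptic curves have rank zero. For the family of all hyperelliptic curves of degree $2g+1$, Bhargava and Gross~\cite{BG} found the average size of the $2$-Selmer group, and Poonen and Stoll~\cite{PS2} showed that for $g\ge3$ a positive proportion have only one rational point. The curves~\eqref{eq:curve} have density zero in that family, so these theorems say nothing about them. In genus one, Yu~\cite{Yu} bounded the average size of the $2$-Selmer group for curves with full rational $2$-torsion. Koymans and Pagano~\cite{KP} and Zywina~\cite{Zyw} control Selmer groups by making linear forms simultaneously prime, which produces sets of density zero. We know of no $g\ge2$ for which a positive proportion of the $J_\va$ had been shown to have rank zero. We prove this for every $g$.

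\begin{theorem}\label{thm:main}
Fix integers $g\ge2$, $r\ge0$, $m\ge1$ and a vector $\vb\in\Z^n$. For sufficiently large $X$, the number of $\va\in[1,X]^n$ with distinct integer coordinates such that
$$\va\equiv\vb\pmod m\qquad\text{and}\qquad\dim\Sel(\va)=2g+r$$
is $\gg X^n$.
\end{theorem}

\begin{cor}\label{cor:main}
For each $g\ge2$, a positive proportion of $\va\in[1,X]^n$ satisfy
$$J_\va(\Q)\cong(\Z/2\Z)^{2g},\qquad\Sha(J_\va)[2]=0,\qquad\#C_\va(\Q)=2g+2.$$
\end{cor}

The Cassels-Tate pairing on $\Sha(J_\va)$ is alternating~\cite{PS1}, so the Jacobians with $r=1$ have rank one whenever $\Sha(J_\va)$ is finite. We do not obtain the exact densities.

We count only those $\va$ for which each difference $a_i-a_j$ is a large prime times a cofactor not exceeding a small power of $X$. Such $\va$ still have positive density. The prime factors of the cofactors behave randomly enough to keep the Selmer group bounded (see Lemma~\ref{lem:random}), and a bounded number of further primes then move its dimension to $2g+r$ (see Lemma~\ref{lem:step}). This use of auxiliary primes goes back to Colliot-Th\'el\`ene, Skorobogatov and Swinnerton-Dyer~\cite{CSS}. The Selmer group also depends on the Legendre symbols between the large primes, which give one unknown sign for each triple of roots. To prescribe all of these signs we need a power saving for trilinear forms such as (see Lemma~\ref{lem:trilinear})
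\begin{equation}\label{eq:tri}
\sum_{x,y,z}F_1(x,y)F_2(x,z)F_3(y,z)\leg{x-y}{x-z},
\end{equation}
with arbitrary bounded weights. The Cauchy-Schwarz inequality turns~\eqref{eq:tri} into character sums whose length is about the fourth root of the modulus, which is just outside the range of Burgess. We sum these along lines in many directions, keeping only the lines on which the modulus factors well, and apply the $q$-analogue of van der Corput's method.

\section{Preliminaries}

The letter $p$ denotes a prime, $\leg{\cdot}{\cdot}$ is the Jacobi symbol, $\Lambda$ is the von Mangoldt function and $\e(\theta)=e^{2\pi i\theta}$. Implied constants may depend on $g,r,m,\vb$.

It is proved in~\cite{OAI} that no Dirichlet $L$-function has a zero with real part greater than $7/8$. We use this only through the next lemma, which follows from it by the explicit formula~\cite[Chapters~17 and~19]{Dav} and partial summation.

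\begin{lemma}\label{lem:pnt}
For $x\ge2$ and $(c,q)=1$ we have
$$\sum_{\substack{k\le x\\ k\equiv c\bmod q}}\Lambda(k)=\frac{x}{\varphi(q)}+O\left(x^{7/8}(\log qx)^2\right).$$
For any non-principal character $\chi$ modulo $q$ and any $y>x$ we have
$$\sum_{x<p\le y}\frac{\chi(p)}{p}\ll x^{-1/8}(\log qx)^2.$$
\end{lemma}

We also need Vinogradov's estimate, in the form given by Vaughan's identity~\cite[Chapter~25]{Dav}.

\begin{lemma}\label{lem:vin}
If $|\alpha-u/v|\le v^{-2}$ with $(u,v)=1$, then
$$\sum_{k\le x}\Lambda(k)\e(\alpha k)\ll\left(xv^{-1/2}+x^{4/5}+x^{1/2}v^{1/2}\right)(\log x)^4.$$
\end{lemma}

\section{Trilinear Character Sums}

Our first lemma is a simple case of the method of Heath-Brown~\cite{HB1} and Graham and Ringrose~\cite{GR}.

\begin{lemma}\label{lem:vdc}
Let $p$ be an odd prime and $H<p$ a positive integer. Let $g_1,\dots,g_k:\Z\to[-1,1]$ have periods $q_1,\dots,q_k$ coprime to $p$, and suppose $p,q_1,\dots,q_k\le N/H^2$. For integers $\alpha,\beta$ with $p\nmid\alpha$ and any interval $I$ of at most $N$ integers we have
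$$\sum_{t\in I}\leg{\alpha t+\beta}{p}g_1(t)\cdots g_k(t)\ll_k NH^{-1/2^{k+1}}.$$
\end{lemma}

\begin{proof}
For any $F:\Z\to[-1,1]$,
$$\sum_{t\in I}F(t)g_k(t)=\frac1H\sum_{t\in I}g_k(t)\sum_{h=1}^HF(t+hq_k)+O(N/H),$$
so by the Cauchy-Schwarz inequality
$$\left|\sum_{t\in I}F(t)g_k(t)\right|^2\ll\frac{N^2}{H}+N\max_{0<h<H}\left|\sum_{t\in I}F(t)F(t+hq_k)\right|.$$
The function $g_i(t)g_i(t+hq_k)$ still has period $q_i$, so we may use this $k$ times. If $W$ is the sum in the lemma, we get for some $0<h_1,\dots,h_k<H$
$$\left|\frac WN\right|^{2^k}\ll\frac1H+\frac1N\left|\sum_{t\in I}\prod_{\omega\in\{0,1\}^k}\leg{\alpha(t+\sum_i\omega_ih_iq_i)+\beta}{p}\right|.$$
The multiplicities of the shifts $\sum_i\omega_ih_iq_i$ in $\Z/p\Z$, taken modulo $2$, are the coefficients of $\prod_i(1+T^{h_iq_i})$ in $\F_2[T]/(T^p-1)$. This element is nonzero, as it does not vanish at a primitive $p$-th root of unity over $\F_2$. Hence some shift has odd multiplicity. By Weil's bound~\cite[Chapter~11]{IK} the sum over each complete period is $O(p^{1/2})$, and therefore
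$$|W/N|^{2^k}\ll H^{-1}+p^{-1/2}+p/N\ll H^{-1/2}.$$
\end{proof}

To produce the short periods needed in Lemma~\ref{lem:vdc}, we use a variance argument in the style of Tur\'an.

\begin{lemma}\label{lem:eight}
Let $\delta_0=2^{-30}$ and let $1\le q,q'\le Y^{\delta_0}$ with $4\mid q'$. For $1\le k\le8$ let
$$A_k=qu+\beta_k,\qquad B_k=q'v+\beta_k',$$
where $\beta_k,\beta'_k$ are integers and $\beta_k'$ is coprime to $q'$. Suppose that for each $k\ge2$ we have $\beta_k\ne\beta_1$ or $\beta_k'\neq\beta_1'$. Let $\cR$ be a product of two intervals of at most $Y$ integers, such that $1\le A_k,B_k\le Y^{1+\delta_0}$ for $(u,v)\in\cR$. Then
$$\sum_{(u,v)\in\cR}\prod_{k=1}^8\leg{A_k}{B_k}\ll Y^{2-\delta_0}.$$
\end{lemma}

\begin{proof}
Write $G(u,v)$ for the summand and let
$$Z=Y^{1/4096},\qquad K=\lfloor Z^{1/10}\rfloor.$$
For $1\le h\le K$ the integer
$$D_{k,h}=q'A_k-hqB_k=qq'(u-hv)+q'\beta_k-hq\beta_k'$$
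is constant on each line with direction $(h,1)$. Let $\cP_k$ be the set of primes in $(Z^{2^{k-1}},Z^{2^k}]$ and let $L_k=\sum_{p\in\cP_k}1/p$, so that $L_k\asymp1$. We define
$$\rho_h(u,v)=\prod_{k=1}^8\frac{\#\{p\in\cP_k:\ p\mid D_{k,h}\}}{L_k}.$$

No prime $p\in\cP_k$ divides $qq'(h-h')$ when $h\ne h'$. So the conditions $p\mid D_{k,h}$ and $p\mid D_{k,h'}$ each have density $1/p$ and are independent modulo $p$. A product of at most two primes from each $\cP_k$ does not exceed $Y^{1/4}$. Summing over a $Y\times Y$ square containing $\cR$ and using the Chinese Remainder Theorem, we find that $\sum\rho_h$, and $\sum\rho_h\rho_{h'}$ for $h\neq h'$, are both $Y^2(1+O(Y^{-3/4}))$, while $\sum\rho_h^2\ll Y^2$. Hence
$$\sum_{\cR}\left(\frac1K\sum_{h\le K}\rho_h-1\right)^2\ll\frac{Y^2}{K},$$
which gives
\begin{equation}\label{eq:directions}
\sum_{\cR}G=\frac1K\sum_{h\le K}\sum_{\cR}G\rho_h+O(Y^2K^{-1/2}).
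\end{equation}

For $k\ge2$, the difference $C_k=D_{k,h}-D_{1,h}$ does not depend on $(u,v)$, is $O(Y^2)$, and vanishes for at most one $h$. The values of $h$ for which some $C_k$ vanishes contribute $O(Y^2/K)$ to~\eqref{eq:directions}. We fix any other $h$ and expand $\rho_h$ as a sum over primes $p_k\in\cP_k$ with $p_k\mid D_{k,h}$. Only $O(1)$ primes $p_1$ divide $C_2\cdots C_8$, and these contribute $O(Y^2/Z)$. The terms with $p_1^2\mid D_{1,h}$ also contribute $O(Y^2/Z)$. In the remaining terms $p_1$ divides $D_{1,h}\cdots D_{8,h}$ exactly once.

Consider such a choice of $p_1,\dots,p_8$ and of a line $(u_0+ht,v_0+t)$. The line meets $\cR$ in an interval of at most $N=2Y/h$ values of $t$. Since $(q',B_k)=1$ and $B_k$ is constant modulo $4$, we have
$$\leg{A_k}{B_k}=\leg{q'D_{k,h}}{B_k}=\pm\leg{B_k}{p_k}\leg{q'D_{k,h}/p_k}{B_k},$$
with a sign independent of $t$. As functions of $t$, the last two factors have periods $p_k$ and $4|D_{k,h}|/p_k$. Both are at most $NZ^{-1/2}$, because $|D_{k,h}|\le2KY^{1+2\delta_0}$. Thus $G$ is $\leg{B_1}{p_1}$ times $15$ functions with periods coprime to $p_1$. By Lemma~\ref{lem:vdc} with $H=\lfloor Z^{1/4}\rfloor$, the sum of $G$ along the line is
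$$\ll NZ^{-2^{-18}}=NY^{-\delta_0}.$$
For given $p_1,\dots,p_8$ there are $O(hY/(p_1\cdots p_8))$ lines to consider. Summing over the primes we get $\sum_\cR G\rho_h\ll Y^{2-\delta_0}$, and we conclude by~\eqref{eq:directions}.
\end{proof}

\begin{lemma}\label{lem:trilinear}
Let $1\le q,q'\le Y^{\delta_0}$ with $4\mid q'$, and let $c,c'$ be integers with $(c',q')=1$. Let $x,y,z$ run over three intervals of $Y$ integers, on which $q(x-y)+c$ and $q'(x-z)+c'$ lie in $[1,Y^{1+\delta_0}]$. For any functions $F_1,F_2,F_3$ bounded by $1$ we have
$$\sum_{x,y,z}F_1(x,y)F_2(x,z)F_3(y,z)\leg{q(x-y)+c}{q'(x-z)+c'}\ll Y^{3-\delta_0/8}.$$
\end{lemma}

\begin{proof}
Let $W$ be the sum. Applying the Cauchy-Schwarz inequality once for each weight gives
$$\left|\frac{W}{Y^3}\right|^8\le\frac1{Y^6}\sum_{x_0,x_1,y_0,y_1,z_0,z_1}\ \prod_{\omega\in\{0,1\}^3}\leg{q(x_{\omega_1}-y_{\omega_2})+c}{q'(x_{\omega_1}-z_{\omega_3})+c'}.$$
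We fix $x_0$ and the differences $h_1=x_1-x_0$, $h_2=y_1-y_0$, $h_3=z_1-z_0$. The terms with $h_1h_2h_3(h_1-h_2)=0$ contribute $O(1/Y)$. For the others, the vector $(\omega_1h_1-\omega_2h_2,\ \omega_1h_1-\omega_3h_3)$ vanishes only when $\omega=0$. Hence Lemma~\ref{lem:eight} applies to the sum over $u=x_0-y_0$ and $v=x_0-z_0$.
\end{proof}

\section{Sums over Primes}

We approximate $\Lambda$ by a truncated series of Ramanujan sums $R_v(k)$, as in Heath-Brown~\cite{HB2}.

\begin{lemma}\label{lem:approx}
Fix $0<\gamma\le1/100$ and let $V=T^\gamma$. For integers $q,c$ with $|c|<q\le V^{1/10}$ and $(c,q)=1$, let
$$F(t)=\frac{\varphi(q)}{q}\Lambda(qt+c),\qquad\widetilde F(t)=\sum_{\substack{v\le V\\(v,q)=1}}\frac{\mu(v)}{\varphi(v)}R_v(qt+c).$$
Then uniformly in $\theta$ we have
$$\sum_{1\le t\le T}\left(F(t)-\widetilde F(t)\right)\e(\theta t)\ll TV^{-1/3}.$$
\end{lemma}

\begin{proof}
Write $\theta=u/v+\beta$, where $u/v$ is a nearest reduced fraction with $v\le V$. Let $A=\mu(v)\e(-uc\overline q/v)/\varphi(v)$ if $(v,q)=1$, where $q\overline q\equiv1\pmod v$, and let $A=0$ otherwise. Fractions with denominator at most $V$ are $V^{-2}$-spaced, so
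\begin{equation}\label{eq:model}
\sum_{t\le T}\widetilde F(t)\e(\theta t)=A\sum_{t\le T}\e(\beta t)+O(V^3).
\end{equation}

Suppose $|\beta|\le V/T$. We split $t$ into classes modulo $v$ and use Lemma~\ref{lem:pnt} with modulus $qv$. Partial summation gives
$$\sum_{t\le T}F(t)\e(\theta t)=\frac{\varphi(q)}{\varphi(qv)}\sum_{\substack{k\bmod v\\(qk+c,v)=1}}\e(uk/v)\sum_{t\le T}\e(\beta t)+O(T^{9/10}).$$
If $(v,q)>1$, the condition on $k$ is periodic modulo a proper divisor of $v$, so the sum over $k$ vanishes. Otherwise this sum is $\mu(v)\e(-uc\overline q/v)$. In both cases the main term agrees with that of~\eqref{eq:model}.

Suppose $|\beta|>V/T$, so that~\eqref{eq:model} is $O(T/V)$. Detecting the congruence modulo $q$ with additive characters, we have
$$\sum_{t\le T}F(t)\e(\theta t)\ll\log T+\left|\sum_{k\le qT+c}\Lambda(k)\e(\alpha k)\right|$$
for some $\alpha$ with $q\alpha\equiv\theta\pmod1$. By Dirichlet's theorem there is a reduced fraction $u'/v'$ with $v'\le qT/V$ and $|\alpha-u'/v'|\le V/(v'qT)$. Since $|\beta|>V/T$, we must have $v'>V$. Lemma~\ref{lem:vin} now gives the bound $O(qTV^{-1/2}(\log T)^4)$, which is sufficient.
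\end{proof}

Let $\cE$ be the set of pairs $e=\{i,j\}$ with $1\le i<j\le n$, which we call edges, and let $E=\#\cE$. We often write $ij$ for $\{i,j\}$ in subscripts, and we write $e\sim e'$ if the edges have exactly one common element. Without the conditions on Jacobi symbols, the next lemma is of the type treated by Balog~\cite{Balog}.

\begin{lemma}\label{lem:primes}
There are $\delta_1\in(0,1)$ and $w_0$, depending only on $n$, with the following property. For $e\in\cE$ let $|c_e|<q_e\le Y^{\delta_1}$, where $(c_e,q_e)=1$ and $q_e$ is divisible by $4$ and by all primes up to $w_0$. For $i<j<k$ let $\theta_{ijk}=\pm1$. Then for sufficiently large integers $Y$ there are $\gg Y^n(\log Y)^{-E}$ vectors $\vy\in\Z^n$ with
$$2(n-i)Y<y_i\le2(n-i)Y+Y,\qquad1\le i\le n,$$
such that the numbers $P_{ij}=q_{ij}(y_i-y_j)+c_{ij}$, $i<j$, are distinct primes and
$$\leg{P_{ij}}{P_{ik}}=\theta_{ijk},\qquad i<j<k.$$
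\end{lemma}

\begin{proof}
Let $T=2nY$, $V=T^{1/(100E)}$ and $\delta_1=\min(\delta_0/2,1/(1000E))$. For $i<j$ we have $Y<y_i-y_j<T$. Let $F_e$ and $\widetilde F_e$ be the functions of Lemma~\ref{lem:approx} for $q_e,c_e$, evaluated at $y_i-y_j$. Both are at most $Y^{o(1)}$ in absolute value, since $|R_v(k)|\le(v,k)$. We consider
$$W=\sum_{\vy}\prod_{e}F_e\prod_{i<j<k}\left(1+\theta_{ijk}\leg{P_{ij}}{P_{ik}}\right),$$
and expand the last product. In a term containing the symbol for some triple $i<j<k$, every other factor depends on at most two of $y_i,y_j,y_k$. Fixing the other variables and using Lemma~\ref{lem:trilinear}, we get
$$W=\sum_\vy\prod_eF_e+O\left(Y^{n-\delta_0/8+o(1)}\right).$$

Next we replace $F_e$ by $\widetilde F_e$, one edge $e=\{i,j\}$ at a time. When the variables other than $y_i,y_j$ are fixed, the remaining factors have the form $G_1(y_i)G_2(y_j)$. So by Fourier inversion, Lemma~\ref{lem:approx} and Parseval's identity, each replacement costs $O(Y^{n+o(1)}V^{-1/3})$.

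For $p\nmid q_e$, let $\psi_{p,e}=-1$ if $p\mid P_e$ and $\psi_{p,e}=1/(p-1)$ otherwise. Then $\widetilde F_e$ is the sum of $\prod_{p\mid v}\psi_{p,e}$ over squarefree $v\le V$ coprime to $q_e$. Therefore
$$\frac1{Y^n}\sum_\vy\prod_e\widetilde F_e=\sum_{(v_e)}\prod_p\left(\frac1{p^n}\sum_{\vy\bmod p}\ \prod_{e:\,p\mid v_e}\psi_{p,e}\right)+O\left(\frac{V^{2E}}{Y}\right).$$
The factor at $p$ vanishes if $p$ divides exactly one $v_e$. If $p$ divides two or more, the factor is at most $4/p^2$ in absolute value, because any two of the differences $y_i-y_j$ are independent modulo $p$. Only primes $p>w_0$ occur, so the terms other than the one with all $v_e=1$ contribute at most
$$\prod_{p>w_0}\left(1+\frac{2^{E+2}}{p^2}\right)-1\le\frac12$$
for large $w_0$. Hence $W\gg Y^n$.

There are $O(Y^{n-1/3})$ vectors $\vy$ for which some $P_e$ is a proper prime power or two of the $P_e$ are equal. Each term of $W$ is $O((\log Y)^E)$, so the lemma follows.
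\end{proof}

\section{Local Descent}

For a field $K\supset\Q$ let
$$H(K)=\{z\in(K^*/K^{*2})^n:\ z_1\cdots z_n=1\}.$$
The facts in the next lemma are standard, see Schaefer~\cite{Sch} and Stoll~\cite{Stoll}.

\begin{lemma}\label{lem:descent}
There is an injective homomorphism $J_\va(K)/2J_\va(K)\to H(K)$ which sends a $K$-rational divisor $\sum_k\left((x_k,y_k)-\infty\right)$ with all $y_k\ne0$ to the vector $\left(\prod_k(x_k-a_l)\right)_{l}$. It sends $(a_k,0)-\infty$ to the vector $\tau_k(\va)$ whose $l$-th coordinate is $a_k-a_l$ for $l\ne k$ and $f'(a_k)$ for $l=k$. If $W_v=W_v(\va)$ denotes the image for $K=\Q_v$, then
$$\Sel(\va)=\{z\in H(\Q):\ z\in W_v\text{ for all places }v\}.$$
We have $\dim W_\infty=g$, $\dim W_2=3g$ and $\dim W_p=2g$ for odd $p$. If $p$ is odd and divides no $a_i-a_j$, then $W_p$ consists of the vectors whose coordinates all have even valuation.
\end{lemma}

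The subgroup $2J_\va(\Q_v)$ is open, while a proper subvariety of $J_\va$ meets $J_\va(\Q_v)$ in a nowhere dense set. So every class in $J_\va(\Q_v)/2J_\va(\Q_v)$ contains a divisor whose Mumford representation $(U,R)$ satisfies
\begin{equation}\label{eq:mumford}
\deg U=g,\qquad\deg R<g,\qquad\gcd(U,f)=1,\qquad U\mid R^2-f,
\end{equation}
with $U$ monic. Its image in $H(\Q_v)$ is $((-1)^gU(a_l))_l$. In particular, $W_v$ is generated by the images of closed points with $y\ne0$.

For $z,z'\in H(\Q_v)$ we define, in terms of Hilbert symbols,
$$\langle z,z'\rangle_v=\prod_l(z_l,z_l')_v,\qquad\Psi_v(z)=\prod_{k<l}(z_k,z_l)_v\prod_l(z_l,f'(a_l))_v.$$
Since $\prod_{k\ne l}z_k=z_l$, we have
\begin{equation}\label{eq:polar}
\Psi_v(zz')=\Psi_v(z)\Psi_v(z')\langle z,z'\rangle_v.
\end{equation}
The second assertion of the next lemma is known~\cite{BG,PR}. We give a proof for this explicit form, along the lines of~\cite{BG}.

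\begin{lemma}\label{lem:isotropic}
The group $W_v(\va)$ is locally constant in $\va$ for the $v$-adic topology. For $z,z'\in W_v$ we have $\Psi_v(z)=\langle z,z'\rangle_v=1$.
\end{lemma}

\begin{proof}
Let $(x,y)$ be a point of $C_\va$ with $y\ne0$ over a finite extension of $\Q_v$. A small change in $\va$ does not alter the square classes of $f(x)$ and the $x-a_l$. Applying this to finitely many generators shows that $W_v(\va)\subset W_v(\va')$ for $\va'$ near $\va$, and the two groups have the same dimension.

The number $\Psi_v(z)$ is the quotient of the Hasse invariants of the quadratic forms
$$\sum_lz_lX_l^2/f'(a_l)\qquad\text{and}\qquad\sum_lX_l^2/f'(a_l).$$
These have $2g+1$ variables and the same determinant modulo squares, so they are isometric if each vanishes on a subspace of dimension $g$. We recall that $\sum_l\phi(a_l)/f'(a_l)=0$ for every polynomial $\phi$ of degree at most $2g-1$. Thus the second form vanishes when $X_l=A(a_l)$ with $\deg A<g$.

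For the first form we take $z_l=(-1)^gU(a_l)$ as in~\eqref{eq:mumford} and write $R^2-f=UU^*$, so that $\deg U^*=g+1$. Let
$$X_l=A(a_l)+B(a_l)R(a_l)/U(a_l),\qquad\deg A\le\frac{g-1}2,\quad\deg B\le\frac{g-2}2.$$
Then $U(a_l)X_l^2$ is the value at $a_l$ of $UA^2+2RAB+U^*B^2$, which has degree at most $2g-1$, so the form vanishes. The pairs $(A,B)$ form a space of dimension $g$. If all $X_l$ are zero then $AU+BR=0$, which forces $A=B=0$ because $\gcd(U,R)=1$. Hence $\Psi_v(z)=1$, and~\eqref{eq:polar} gives the remaining claim.
\end{proof}

Now let $p$ be an odd prime which divides $\prod_{i<j}(a_i-a_j)$ exactly once, and let $e=\{i,j\}$, $i<j$, be the edge with $p\mid a_i-a_j$. Let $H_p$ be the group of $z\in H(\Q_p)$ such that $z_l$ has even valuation for all $l\notin e$. For $z\in H_p$ the class $z_iz_j$ is represented by a unit. We let $t_p(z)\in\F_2$ be the valuation of $z_i$ and define
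$$h_e=\prod_{l\notin e}(a_i-a_l),\qquad\lambda_p(z)=\leg{z_iz_j}{p}\leg{h_e}{p}^{t_p(z)}.$$

\begin{lemma}\label{lem:node}
With this notation, $W_p=\{z\in H_p:\ \lambda_p(z)=1\}$. For $z,z'\in H_p$ we have
$$\langle z,z'\rangle_p=\lambda_p(z)^{t_p(z')}\lambda_p(z')^{t_p(z)},\qquad\Psi_p(z)=\lambda_p(z)^{1+t_p(z)}.$$
\end{lemma}

\begin{proof}
The group $H_p$ has dimension $2g+1$ and $\lambda_p$ is a nontrivial character of it. So for the first claim it is enough to show that $W_p$ lies in the kernel of $\lambda_p$. Let $(x,y)$ be a point with $y\neq0$ over an extension $K/\Q_p$, with normalized valuation $v_K$, ramification index $d_1$ and residue degree $d_2$. Let $\zeta_l=x-a_l$ and let $z_l$ be the norm of $\zeta_l$.

If $v_K(x)<0$, the $\zeta_l$ lie in a single square class, and they are squares because $n$ is odd. If $v_K(x)\ge0$ and $\zeta_i$ is a unit, then $\zeta_i\zeta_j$ is a square and at most one $\zeta_l$ is not a unit, so every $\zeta_l$ has even valuation. In both cases $z\in H_p$ and $\lambda_p(z)=1$.

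If $v_K(\zeta_i)>0$, then for $l\notin e$ the element $\zeta_l$ is a unit congruent to $a_i-a_l$. Thus $\zeta_i\zeta_j\in h_eK^{*2}$, $z\in H_p$ and
$$\lambda_p(z)=\leg{h_e}{p}^{d_2(d_1+v_K(\zeta_i))}.$$
This equals $1$ if $h_e$ is a square in $K$. Otherwise $\zeta_i/\zeta_j$ is not a square, and since $v_K(\zeta_i-\zeta_j)=d_1$ this forces $\min(v_K(\zeta_i),v_K(\zeta_j))=d_1$. The two valuations have the same parity, so again $\lambda_p(z)=1$.

Write $z_j=z_iu$ and $z_j'=z_i'u'$ with units $u,u'$. Then $\langle z,z'\rangle_p=(z_i,u')_p(u,z_i')_p$, which is the stated formula. If $t_p(z)=0$ then $\Psi_p(z)=\lambda_p(z)$, since $f'(a_l)$ has odd valuation exactly when $l\in e$. If $t_p(z)=1$, we write $z=\tau_i(\va)z^0$ with $t_p(z^0)=0$. Then~\eqref{eq:polar} and Lemma~\ref{lem:isotropic} give $\Psi_p(z)=\lambda_p(z^0)^2=1$.
\end{proof}

\section{Patterns of Small Primes}

We may adjust $\vb$ modulo $m$ so that $b_1>\dots>b_n$. Let $w=2^{20j_0}$, where the integer $j_0$ is large in terms of $n$ and such that $w$ exceeds $w_0$, $m$ and all $b_i-b_j$. Let $S$ consist of $\infty$ and the primes up to $w$, and let $M_0=8\prod_{p\le w}p$. We fix a multiple $M$ of $mM_0\prod_{i<j}(b_i-b_j)$ with no prime factor greater than $w$, and consider only those $\va$ with
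\begin{equation}\label{eq:near}
\va\equiv\vb\pmod M,\qquad a_1>\dots>a_n.
\end{equation}
By Lemma~\ref{lem:isotropic}, and since the real region $a_1>\dots>a_n$ is connected, we may choose $M$ so that~\eqref{eq:near} implies $W_v(\va)=W_v(\vb)$ for all $v\in S$. The numbers
$$\ell_{ij}=\frac{a_i-a_j}{b_i-b_j}$$
are positive integers congruent to $1$ modulo $M_0$. Hence they are squares in $\Q_v$ for $v\in S$, and $\leg{c}{\ell_e}=1$ for every nonzero integer $c$ with no prime factor greater than $w$.

A \emph{pattern} $\cD$ is a finite set $\cP$ of primes greater than $w$ together with, for each $p\in\cP$, an edge $e(p)$ and signs $\sigma_l(p)=\pm1$ for $l\notin e(p)$. We write
$$s_e=\prod_{e(p)=e}p,\qquad s=\prod_{p\in\cP}p,\qquad\wt(\cD)=\prod_{p\in\cP}2^{2-n}\kappa_p,$$
where $\kappa_p=p^{-1}(1-2n/p)^{n-2}$. We say that $\va$ \emph{realizes} $\cD$ if~\eqref{eq:near} holds and
\begin{enumerate}
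\item[(i)] $\ell_e=s_eP_e$ for all $e$, where the $P_e$ are distinct primes not in $\cP$;
\item[(ii)] $\leg{a_i-a_l}{p}=\sigma_l(p)$ whenever $p\in\cP$, $i\in e(p)$ and $l\notin e(p)$;
\item[(iii)] $\leg{\ell_e}{\ell_{e'}}=1$ whenever $e\sim e'$.
\end{enumerate}

\subsection{Counting realizations}

\begin{lemma}\label{lem:count}
For sufficiently large $X$, every pattern $\cD$ with $s\le X^{\delta_1/3}$ is realized by
$$\gg\wt(\cD)X^n(\log X)^{-E}$$
vectors $\va\in[1,X]^n$ for which all $P_e>s$. In particular, every pattern is realized by some $\va$.
\end{lemma}

\begin{proof}
Let $Q=Ms$ and $Y=\lfloor X/(2nQ)\rfloor$, so that $Q\le Y^{\delta_1}$. Consider the integer vectors $\vu\in[0,Q)^n$ with $\vu\equiv\vb\pmod M$ which satisfy (ii), and for which each $p\in\cP$ divides $u_i-u_j$ exactly when $\{i,j\}=e(p)$. Modulo $p\in\cP$ there are at least $p((p-2n)/2)^{n-2}$ choices, so there are at least $s^n\wt(\cD)$ such vectors.

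Fix one of them and let $\va=\vu+Q\vy$, with $\vy$ in the box of Lemma~\ref{lem:primes}. Then $\va\in[1,X]^n$ satisfies~\eqref{eq:near} and (ii). For $e=\{i,j\}$ with $i<j$ we have $\ell_e=s_eP_e$, where
$$P_e=q_e(y_i-y_j)+c_e,\qquad q_e=\frac{Q}{(b_i-b_j)s_e},\qquad c_e=\frac{u_i-u_j}{(b_i-b_j)s_e}.$$
The integers $q_e,c_e$ satisfy the hypotheses of Lemma~\ref{lem:primes}, and $P_e>Y>s$.

Let $i<j<k$. By quadratic reciprocity and the identity
$$(b_i-b_j)\ell_{ij}+(b_j-b_k)\ell_{jk}=(b_i-b_k)\ell_{ik},$$
the six Jacobi symbols formed from two of $\ell_{ij},\ell_{ik},\ell_{jk}$ are all equal. Since $4s_{ij}\mid q_{ik}$ and $s_{ik}\mid q_{ij}$, we also have
$$\leg{\ell_{ij}}{\ell_{ik}}=\theta_{ijk}\leg{P_{ij}}{P_{ik}},$$
with a sign $\theta_{ijk}$ independent of $\vy$. So Lemma~\ref{lem:primes} gives $\gg(X/s)^n(\log X)^{-E}$ vectors $\vy$ for which (i) and (iii) hold. Summing over $\vu$ completes the proof.
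\end{proof}

\subsection{The Selmer group of a pattern}

Let $H_S$ be the group of $c\in H(\Q)$ whose coordinates have even valuation at all $p>w$, and let
$$\cG(\cD)=H_S\times\F_2^{\cE}\times\F_2^{\cP},\qquad\cT(\cD)=\prod_{v\in S}\left(H(\Q_v)/W_v\right)\times\{\pm1\}^{\cE}\times\{\pm1\}^{\cP}.$$
We have $\dim H_S=2g\#S$. The codimension of $W_v$ is $g$ for $v=\infty$, $3g$ for $v=2$ and $2g$ otherwise. Hence
\begin{equation}\label{eq:square}
\dim\cG(\cD)=\dim\cT(\cD).
\end{equation}

Suppose $\va$ realizes $\cD$. We identify $\xi=(c,\varepsilon,\eta)\in\cG(\cD)$ with the element $z\in H(\Q)$ given by
$$z_i=c_i\prod_{e\ni i}\ell_e^{\varepsilon_e}\prod_{e(p)\ni i}p^{\eta_p}.$$
Then $t_{P_e}(\xi)=\varepsilon_e$, and $t_p(\xi)=\varepsilon_{e(p)}+\eta_p$ for $p\in\cP$. In this way $\cG(\cD)$ becomes the group of all $z\in H(\Q)$ which lie in $H_p$ for $p\mid\prod_e\ell_e$ and have even valuations at all other primes $p>w$. We put $\lambda_e=\prod_{p\mid\ell_e}\lambda_p$ and define $\Phi:\cG(\cD)\to\cT(\cD)$ by
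$$\Phi(\xi)=\left((\xi\bmod W_v)_{v\in S},\ (\lambda_e(\xi))_{e\in\cE},\ (\lambda_p(\xi))_{p\in\cP}\right).$$
By Lemmas~\ref{lem:descent} and~\ref{lem:node}, the kernel of $\Phi$ is $\Sel(\va)$.

\begin{lemma}\label{lem:formal}
The map $\Phi$ depends only on $\cD$. If $\cD'$ is obtained from $\cD$ by adjoining one prime $p$, then its map $\Phi'$ restricts to $(\Phi,\lambda_p)$ on the subgroup $\cG(\cD)$ of $\cG(\cD')$ defined by $\eta_p=0$.
\end{lemma}

\begin{proof}
The $\ell_e$ are squares at each $v\in S$, so they do not affect $\xi\bmod W_v$. For $p\in\cP$ with $e(p)=e=\{i,j\}$, condition (ii) gives
\begin{equation}\label{eq:row}
\lambda_p(\xi)=\leg{m_e(\xi)}{p}\prod_{l\notin e}\sigma_l(p)^{\varepsilon_{ij}+\varepsilon_{il}+\varepsilon_{jl}+\eta_p},
\end{equation}
where
$$m_e(\xi)=c_ic_j\prod_{l\notin e}(b_i-b_l)^{\varepsilon_{il}}(b_j-b_l)^{\varepsilon_{jl}}\prod_{e(p')\sim e}(p')^{\eta_{p'}}.$$
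By (iii) we have $\leg{h_e}{\ell_e}=1$. Using (iii) again with quadratic reciprocity, we get
$$\lambda_e(\xi)=\prod_{e(p)\sim e}\leg{\ell_e}{p}^{\eta_p}\prod_{e(p)=e}\leg{h_e}{p}^{\eta_p},$$
and each symbol here is determined by (ii). Both assertions follow from these formulas.
\end{proof}

We write $\Sel(\cD)$ for the kernel of $\Phi$. The vector $\tau_k(\va)$ corresponds to the element $\tau_k$ with $c=\tau_k(\vb)$, $\eta=0$, and $\varepsilon_e=1$ exactly when $k\in e$. These elements lie in $\Sel(\cD)$ for every $\cD$ and span a subgroup of dimension $2g$.

\subsection{Adjoining a prime}

The next lemma is analogous to the results on changing one local condition in~\cite{KMR}. In our setting, adjoining a prime $p$ also changes the large prime $P_{e(p)}$.

\begin{lemma}\label{lem:step}
Let $\cD'$ be obtained from $\cD$ by adjoining one prime $p$. Then
$$\dim\Sel(\cD')-\dim\Sel(\cD)=\begin{cases}1,&\text{if $\lambda_p$ is trivial on $\Sel(\cD)$},\\-1,&\text{otherwise}.\end{cases}$$
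\end{lemma}

\begin{proof}
Let $\va$ realize $\cD'$. For $\xi=(c,\varepsilon,\eta)$ and $\xi'=(c',\varepsilon',\eta')$ in $\cG(\cD')$ let
$$[\xi,\xi']=\prod_e\lambda_e(\xi')^{\varepsilon_e}\prod_{p'\in\cP\cup\{p\}}\lambda_{p'}(\xi')^{\eta_{p'}}.$$
This is the product of $\lambda_{p'}(\xi')^{t_{p'}(\xi)}$ over all primes $p'\mid\prod_e\ell_e$. So Hilbert reciprocity and Lemma~\ref{lem:node} give
\begin{equation}\label{eq:rec1}
[\xi,\xi'][\xi',\xi]\prod_{v\in S}\langle\xi,\xi'\rangle_v=1,
\end{equation}
\begin{equation}\label{eq:rec2}
[\xi',\xi']\prod_e\lambda_e(\xi')\prod_{v\in S}\Psi_v(\xi')=1.
\end{equation}
By Lemma~\ref{lem:formal} we may write $\Phi'=(\Phi^*,\lambda_p)$, where $\Phi^*:\cG(\cD')\to\cT(\cD)$ extends $\Phi$.

Suppose that $\ker\Phi^*$ contains some $\xi'$ with $\eta_p'=1$. By Lemma~\ref{lem:isotropic}, equation~\eqref{eq:rec2} reduces to $\lambda_p(\xi')=1$, and for $\xi\in\Sel(\cD)$ equation~\eqref{eq:rec1} reduces to $\lambda_p(\xi)=1$. So $\lambda_p$ is trivial on $\Sel(\cD)$, and $\Sel(\cD')$ is generated by $\Sel(\cD)$ and $\xi'$. If there is no such $\xi'$, then $\Sel(\cD')$ is the kernel of $\lambda_p$ on $\Sel(\cD)$. It therefore suffices to show that $\xi'$ exists when $\lambda_p$ is trivial on $\Sel(\cD)$.

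Each $\xi\in\Sel(\cD)$ defines a character of $\cT(\cD)$ by
$$\chi_\xi\left((x_v),(x_e),(x_{p'})\right)=\prod_{v\in S}\langle\xi,x_v\rangle_v\prod_ex_e^{\varepsilon_e}\prod_{p'\in\cP}x_{p'}^{\eta_{p'}}.$$
If $\chi_\xi$ is trivial, then $\varepsilon=0$, $\eta=0$ and each $c_ic_j$ is a square at every $v\in S$. Then each $c_ic_j$ is a rational square, and $c=1$ because $n$ is odd. So $\xi\mapsto\chi_\xi$ is injective. When $\lambda_p$ is trivial on $\Sel(\cD)$, equation~\eqref{eq:rec1} shows that every $\chi_\xi$ is trivial on the image of $\Phi^*$. This image then has codimension at least $\dim\Sel(\cD)$, and~\eqref{eq:square} gives
$$\dim\ker\Phi^*\ge\dim\Sel(\cD)+1.$$
Hence $\ker\Phi^*$ is not contained in $\cG(\cD)$, as required.
\end{proof}

\begin{lemma}\label{lem:choice}
Fix $k$ and $A$, and let $y$ be sufficiently large. Let $\cD$ be a pattern with all primes at most $y$, with $s\le y^A$ and with $d=\dim\Sel(\cD)\le k$. Consider the patterns $\cD'$ obtained by adjoining a prime in $(y,y^2]$. Those with $\dim\Sel(\cD')=d+1$ have total weight $\gg_k\wt(\cD)$. If $d>2g$, the same holds for those with $\dim\Sel(\cD')=d-1$.
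\end{lemma}

\begin{proof}
On $\cG(\cD)$, the character $\lambda_p$ of the new prime is given by~\eqref{eq:row} with $\eta_p=0$. The map $m_e$ is a homomorphism to $\Q^*/\Q^{*2}$, and its values are represented by positive or negative divisors of $Ms$. For any such divisor $m'$ which is not a square, Lemma~\ref{lem:pnt} gives
\begin{equation}\label{eq:equi}
\sum_{y<p\le y^2}\frac1p\leg{m'}{p}=o(1),\qquad\text{whereas}\qquad\sum_{y<p\le y^2}\frac1p=\log2+o(1).
\end{equation}

To raise the dimension, we take any edge $e$, all signs equal to $1$, and any $p$ such that $\leg{m_e(\xi)}{p}=1$ for all $\xi\in\Sel(\cD)$. By~\eqref{eq:equi}, the sum of $1/p$ over these primes is at least $2^{-k}\log2+o(1)$.

To lower the dimension, we take $\xi\in\Sel(\cD)$ outside the span of $\tau_1,\dots,\tau_n$. If $\varepsilon_{ij}+\varepsilon_{il}+\varepsilon_{jl}=1$ for some triple, then with $e=\{i,j\}$ and any $p$ we can choose the signs so that $\lambda_p(\xi)=-1$. Otherwise $\varepsilon_{ij}=\varepsilon_{1i}+\varepsilon_{1j}$ for all distinct $i,j\ge2$, and after multiplying $\xi$ by $\prod_{i\ge2}\tau_i^{\varepsilon_{1i}}$ we may assume that $\varepsilon=0$ and $\xi$ is nontrivial. Then $m_{ij}(\xi)=z_iz_j$ modulo squares. Since $n$ is odd, this is not a square for some edge $e=\{i,j\}$. For this edge, \eqref{eq:equi} shows that the primes with $\lambda_p(\xi)=-1$ satisfy $\sum1/p\gg1$.

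In each case we apply Lemma~\ref{lem:step} and note that $\wt(\cD')\gg\wt(\cD)/p$.
\end{proof}

\subsection{Random patterns}

\begin{lemma}\label{lem:random}
There are constants $k_0$ and $C$ such that, for all sufficiently large $Z$ of the form $2^{20j_1}$, the patterns $\cD$ with
$$\cP\subset(w,Z],\qquad s\le Z^C,\qquad\dim\Sel(\cD)\le k_0$$
have total weight $\gg(\log Z)^E$.
\end{lemma}

\begin{proof}
The patterns with $\cP\subset(w,Z]$ have total weight
$$\prod_{w<p\le Z}(1+E\kappa_p)\gg(\log Z)^E,$$
and we normalize the weight to a probability measure on them. The primes are then independent, each is assigned to a given edge with probability $1/p+O(1/p^2)$, and the signs are uniform. We show that the other two conditions hold with probability at least $1/2$.

The expectation of $\log s$ is $O(\log Z)$, so for suitable $C$ the probability that $s>Z^C$ is at most $1/10$. Let $N_e$ be the number of primes with $e(p)=e$. By Chebyshev's inequality, with probability $1-o(1)$ we have
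\begin{equation}\label{eq:balanced}
\max_eN_e\le\frac32\min_eN_e.
\end{equation}
Let $I_j=(2^{20j},2^{20(j+1)}]$. The probability that some $I_j$ contains two primes of $\cP$ is $O_n(\sum_{j\ge j_0}j^{-2})$, which is at most $1/10$ by the choice of $j_0$.

Assume from now on that this does not happen and that~\eqref{eq:balanced} holds. Let $p_1<p_2<\cdots$ be the primes of $\cP$. We condition on the edges $e(p_k)$ and on the indices $j(k)$ with $p_k\in I_{j(k)}$, noting that $j(k)\ge k$. The $p_k$ are now independent, with probabilities proportional to $\kappa_p$. Given $p_1,\dots,p_{k-1}$, Lemma~\ref{lem:pnt} shows that for any non-principal $\chi$ modulo $4p_1\cdots p_{k-1}$, the expectation of $\chi(p_k)$ is
$$\ll j(k)^52^{-5j(k)/2}\ll4^{-k}.$$
So the $k$ symbols $\leg{-1}{p_k},\leg{p_1}{p_k},\dots,\leg{p_{k-1}}{p_k}$ take any given values with probability $2^{-k}(1+O(2^{-k}))$. Multiplying over $k$, we see that the joint distribution of all these symbols is at most a constant times the uniform distribution.

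The subgroup of $\cG(\cD)$ with $c=1$ and $\varepsilon=0$ has bounded index. Let $N$ be the number of its elements satisfying $\lambda_p=1$ for all $p\in\cP$, so that $\#\Sel(\cD)\ll N$. By~\eqref{eq:row}, $N$ is the number of subsets $T\subset\cP$ such that for every $p\in\cP$
\begin{equation}\label{eq:system}
\prod_{\substack{p'\in T\\e(p')\sim e(p)}}\leg{p'}{p}=\begin{cases}\prod_l\sigma_l(p),&p\in T,\\1,&p\notin T.\end{cases}
\end{equation}

We bound the expectation of $N$ for uniformly distributed symbols. Let $\cF=e(T)$ and let $\cF^+$ be the set of edges $e$ with $e\sim e'$ for some $e'\in\cF$. Condition on the values $\leg{-1}{p}$. The equations~\eqref{eq:system} with $p\notin T$ and $e(p)\in\cF^+$ involve nonempty disjoint sets of unordered pairs of primes, so they hold independently with probability $1/2$. Given all the symbols, the same is true of the equations with $p\in T$, because of the signs. Hence the sets $T$ with a given $\cF$ contribute at most
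\begin{equation}\label{eq:moment}
\prod_{e\in\cF\setminus\cF^+}\left(\frac32\right)^{N_e}\prod_{e\in\cF^+\setminus\cF}2^{-N_e}.
\end{equation}
The edges of $\cF\setminus\cF^+$ are pairwise disjoint. Each of them meets $2(n-2)\ge2$ other edges, all lying in $\cF^+\setminus\cF$, and any edge meets at most two of them. Therefore $\#(\cF^+\setminus\cF)\ge\#(\cF\setminus\cF^+)$. Since $(3/2)^{3/2}<2$, it follows from~\eqref{eq:balanced} that~\eqref{eq:moment} is at most $1$.

There are $2^E$ choices of $\cF$, so the conditional expectation of $\#\Sel(\cD)$ is $O(1)$. By Markov's inequality, for suitable $k_0$ the conditional probability that $\dim\Sel(\cD)>k_0$ is at most $1/10$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Choosing the patterns}

Let $k_0$ and $C$ be as in Lemma~\ref{lem:random} and let $k_1=k_0+r$. We take $Z$ to be the largest power of $2^{20}$ with
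$$Z^{C+2^{k_1+1}}\le X^{\delta_1/3},$$
so that $\log Z\gg\log X$. Let $\cD$ be one of the patterns of Lemma~\ref{lem:random}. Since $2g\le\dim\Sel(\cD)\le k_0$, at most $k_1$ steps of size one take this dimension to $2g+r$, without leaving the interval $[2g,k_1]$.

For the $t$-th step we use Lemma~\ref{lem:choice} with $y=Z^{2^{t-1}}$, $k=k_1$ and $A=C+2$. This produces extensions $\cD^*$ of $\cD$, of total weight $\gg\wt(\cD)$, which satisfy
\begin{equation}\label{eq:final}
s\le X^{\delta_1/3},\qquad\dim\Sel(\cD^*)=2g+r.
\end{equation}
We recover $\cD$ from $\cD^*$ by deleting the primes greater than $Z$. Hence the patterns satisfying~\eqref{eq:final} have total weight $\gg(\log X)^E$.

\subsection{Concluding the proof}

We apply Lemma~\ref{lem:count} to each pattern $\cD^*$ satisfying~\eqref{eq:final}. Every $\va$ obtained in this way has $\va\equiv\vb\pmod m$ and $\dim\Sel(\va)=2g+r$. Since $P_e>s$, the prime $P_e$ is the largest prime factor of $\ell_e$. So $\va$ determines the numbers $s_e$ and, by (ii), the whole pattern. The number of distinct $\va$ is therefore
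$$\gg\frac{X^n}{(\log X)^E}\sum_{\cD^*}\wt(\cD^*)\gg X^n.$$

\section{Proof of Corollary~\ref{cor:main}}

Fix $\va^*\in\Z^n$ with distinct coordinates and an odd prime $p_0$ dividing none of their differences, and let $N=\#J_{\va^*}(\F_{p_0})$. Choose a large prime $p_1$ which splits completely in $\Q(J_{\va^*}[N])$, and let $t$ be a quadratic non-residue modulo $p_1$. We apply Theorem~\ref{thm:main} with $r=0$ to the residue class
$$\va\equiv\va^*\pmod{p_0},\qquad\va\equiv t\va^*\pmod{p_1}.$$
By~\eqref{eq:descent}, each resulting group $J_\va(\Q)$ is finite and $\Sha(J_\va)[2]=0$.

Reduction at an odd prime of good reduction is injective on rational torsion, so the prime $p_0$ shows that $J_\va(\Q)$ is killed by $N$. Modulo $p_1$ the curve $C_\va$ is the nontrivial quadratic twist of $C_{\va^*}$, so Frobenius acts as $-1$ on the $N$-torsion of its Jacobian. Hence $J_\va(\Q)=J_\va[2]$. Finally, if $P\in C_\va(\Q)$ then $2P$ is linearly equivalent to $2\infty$, so $P$ is one of the $2g+2$ Weierstrass points.

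\end{document}
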